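\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\Ot}{\mathcal O_2}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\St}{\mathcal S}
\newcommand{\Pl}{\mathfrak P}
\newcommand{\s}{\mathbf s}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\n}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\mathbb F}
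\DeclareMathOperator{\id}{id}

\title{Projections in tensor products and Kirchberg's embedding problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which separable C$^*$-algebras embed into an ultrapower of the Cuntz algebra $\Ot$: an algebra $A$ embeds if and only if the algebraic tensor product $A\odot C$ has a projectionless C$^*$-completion whenever $\Ot\otimes C$ is projectionless. The analogous statement holds for every unital, simple, $\Ot$-stable algebra in place of $\Ot$, and gives a complete invariant for the universal theories of such algebras. We also characterize the existence of an embedding with a completely positive lift. It follows that every counterexample to Kirchberg's embedding problem has a ghost projection. We end by proving that the full C$^*$-algebra of any countable group with the Haagerup property, and the reduced C$^*$-algebra of any countable group that coarsely embeds into Hilbert space, embed into an ultrapower of $\Ot$.
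\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kirchberg's embedding theorem \cite{KP} identifies the C$^*$-subalgebras of the Cuntz algebra $\Ot$ by a property of their tensor products: they are the separable exact algebras. The \emph{Kirchberg embedding problem} asked whether every separable C$^*$-algebra embeds once $\Ot$ is replaced by an ultrapower $\Ot^\U$. Goldbring and Sinclair reformulated the problem in terms of good nuclear witnesses \cite{GS}, and in terms of the weak density of exact subspaces of C$^*$-algebras \cite{GS2}. It has recently been settled in the negative. OpenAI \cite{OAI} used property (T) to show that the full C$^*$-algebra of $\Z[1/2]^3\rtimes(\operatorname{SL}_3(\Z)\times \Z)$ does not embed into $\Ot^\U$.

This leaves the question of which algebras do embed, that is, of describing the separable models of the universal theory of $\Ot$. The reformulations above call for approximation by exact objects, and do not say what goes wrong when there is no such approximation.

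In this paper, we show that there is exactly one obstruction, and that it again concerns tensor products. Call a C$^*$-algebra \emph{projectionless} if $0$ is its only projection. We prove in Theorem \ref{main} that the following are equivalent for a separable C$^*$-algebra $A$:
\begin{enumerate}
\item $A$ embeds into $\Ot^\U$;
\item whenever $\Ot\otimes C$ is projectionless, the algebraic tensor product $A\odot C$ has a projectionless C$^*$-completion;
\item whenever $\Ot\otimes C$ is projectionless, every projection in $A\otimes_{\max}C$ vanishes in $A\otimes_{\min} C$.
\end{enumerate}
Nuclearity of the target is not needed. For any unital, simple, $\Ot$-stable algebra $D$, we show that $A$ embeds into $D^\U$ if and only if $A\odot C$ has a projectionless completion whenever $D\odot C$ has one. We also show (Theorem \ref{mainlift}) that $A$ has an embedding into $\Ot^\U$ with a completely positive lift if and only if $A\otimes_{\min} C$ is projectionless whenever $\Ot\otimes C$ is.

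The substance of these theorems is the construction of a projection from the absence of an embedding. The proof has three steps. We first show that, to obtain an embedding, it is enough to find completely positive maps that approximately dominate one step of their own Stinespring dilations. We then introduce a compact ordered space of \emph{stable gauges}, and show that such maps exist unless the connected component of $0$ in this space is large. Finally, we turn a large component into an algebra $C$ that violates (3). The topology on gauges is a relative of the weak topologies in \cite{GS2}, and connectedness takes over the role played there by Baire category. The shape of the dichotomy was suggested by Pimsner's theorem on chain recurrence and AF embeddings \cite{Pim}. The other borrowed ideas are the scaling elements of Blackadar and Cuntz \cite{BC}, as used by Pasnicu and R\o rdam \cite{PR}, and the separation argument of Kirchberg and R\o rdam for cones of completely positive maps \cite{KR2}.

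We then draw some consequences. The main one is that every counterexample to the Kirchberg embedding problem has a \emph{ghost projection}, meaning that its failure of exactness is witnessed by a projection. Thus a spectral gap phenomenon, such as the one property (T) supplies in \cite{OAI}, is unavoidable. We also identify the largest embeddable quotient of an algebra and prove some permanence properties.

In the final section, we apply the criterion to groups. By Kirchberg's theorem, $C^*_r(G)$ embeds into $\Ot$ precisely when the countable group $G$ is exact. We prove that $C^*_r(G)$ embeds into $\Ot^\U$ as soon as $G$ coarsely embeds into Hilbert space. We also prove that the full algebra $C^*(G)$ embeds as soon as $G$ has the Haagerup property.

We use standard facts about tensor products and completely positive maps \cite{BO} and about ultraproducts \cite{FHL}, as well as the isomorphisms $M_k(\Ot)\cong\Ot\cong\Ot\otimes\Ot$ (see \cite{Ror}). Two pieces of representation-theoretic background are placed in appendices. Throughout, $\otimes$ is the minimal tensor product, $\U$ is a nonprincipal ultrafilter on $\n$, and ideals are closed and two-sided unless stated otherwise. Embeddings need not be unital; for unital algebras and the target $\Ot^\U$, this makes no difference \cite[Section 3.1]{GS}. An embedding into $\Ot^\U$ is \emph{liftable} if it is induced by a sequence of contractive completely positive (c.c.p.) maps into $\Ot$.

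\section{Gapped elements and ghost projections}

Projections will arise through the following more flexible notion.

\begin{df}
A positive element $b$ of a C$^*$-algebra $C$ is \emph{gapped} if there is $\kappa>0$ such that every irreducible representation $\sigma$ of $C$ satisfies $\sigma(b)=0$ or $\|\sigma(b)\|\geq\kappa$. We call $C$ \emph{gapless} if $0$ is its only gapped element.
\end{df}

The same alternative then holds for every $*$-homomorphism $\sigma$ defined on $C$. An algebra is gapless exactly when its primitive ideal space has no nonempty compact open subset, a condition studied for exact algebras by Gabe \cite{Gabe}. The next lemma is essentially \cite[Proposition 2.7]{PR}. We include the argument because we need it for nonseparable algebras.

\begin{lemma}\label{proj}
If $b\in C$ is gapped, then there is a projection $p\in C\otimes\Ot$ that generates the same ideal as $b\otimes 1$.
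\end{lemma}

\begin{proof}
Let $J$ be the ideal generated by $b$. Choose continuous functions $f_0,f,g:[0,\infty)\to[0,1]$ vanishing at $0$ with $f_0f=f$, $fg=g$, and $g=1$ on $[\kappa,\infty)$. An irreducible representation that kills $g(b)$ kills $b$, so $g(b)$ generates $J$. Hence $f_0(b)$ is at distance less than $1/2$ from a finite sum $\sum_i y_i^*g(b)^2y_i$. By \cite[Lemma 2.2]{KR}, $(f_0(b)-1/2)_+$ is equal to such a sum. Since $f=2f\cdot(f_0-1/2)_+$, we may write $f(b)=\sum_{i=1}^N y_i^*g(b)^2y_i$.

Let $t_0,\dots,t_N\in\Ot$ be isometries with orthogonal ranges, and set $z:=\sum_{i=1}^N g(b)y_i\otimes t_i$. Then $z^*z=f(b)\otimes 1$ and $(z^*z)z=z$. Thus $v:=z+(1-z^*z)^{1/2}$ is an isometry in the unitization of $J\otimes\Ot$, and $p:=1-vv^*$ is a projection in $J\otimes\Ot$. As $v^*(g(b)\otimes t_0)=0$, the ideal generated by $p$ contains $g(b)\otimes t_0$. It is therefore all of $J\otimes \Ot$.
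\end{proof}

\begin{df}
Given a sequence of Hilbert spaces $H_j$, set $\Pi:=\prod_j\B(H_j)$ and $\Pi_0:=\bigoplus_j \B(H_j)$. A \emph{ghost projection} for a C$^*$-algebra $A$ is a projection in $A\otimes \Pi$, for some such sequence, that vanishes in $A\otimes(\Pi/\Pi_0)$ but does not belong to $A\otimes\Pi_0$.
\end{df}

Exact algebras have no ghost projections. Examples come from property (T) and from expanders, as in \cite{W} and \cite{HLS}.

\begin{lemma}\label{ghost}
If $A$ has no ghost projections and $C$ is gapless, then $A\otimes C$ is projectionless.
\end{lemma}

\begin{proof}
Suppose that $p\in A\otimes C$ is a nonzero projection. Take a separable subalgebra $A_0\subseteq A$ with $p\in A_0\otimes C$ and a faithful state $f$ on $A_0$. The slice map $f\otimes\id$ is faithful on every minimal tensor product $A_0\otimes C'$. In particular $c:=(f\otimes \id)(p)$ is nonzero, hence not gapped. So there are representations $\rho_j:C\to\B(H_j)$ with $0<\|\rho_j(c)\|\to 0$.

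Let $\rho:=(\rho_j):C\to\Pi$ and $p':=(\id\otimes\rho)(p)$. Every coordinate of $p'$ is a nonzero projection, so $p'\notin A\otimes \Pi_0$. The image of $p'$ in $A_0\otimes(\Pi/\Pi_0)$ is killed by $f\otimes\id$, so it is zero. Thus $p'$ is a ghost projection.
\end{proof}

Since $\Ot$ is exact, the two lemmas give:

\begin{cor}\label{gapless}
$C$ is gapless if and only if $\Ot\otimes C$ is projectionless.
\end{cor}

\section{Self-dilating maps}

In this section, we reduce the construction of a $*$-homomorphism to a finitary statement about completely positive maps.

\begin{notation}\label{standing}
Until the end of Section \ref{secmain}, $D$ is a unital simple C$^*$-algebra, $B$ is a separable unital C$^*$-algebra, and $I$ is a proper ideal of $B$. We fix:
\begin{itemize}
\item a positive contraction $r$ that generates $I$ as an ideal;
\item a state $\psi_0$ on $B$ that vanishes on $I$;
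\item a sequence $a_1=1,a_2,a_3,\dots$ that is dense in the set of self-adjoint contractions in $B$.
\end{itemize}
\end{notation}

\begin{df}
Fix $n\geq 1$. Let $S_n$ be the set of triples $\s=(\psi,e,e')$, where $\psi:B\to M_k(D)$ is u.c.p.\ for some $k$, and $e,e'\in M_k(D)$ are positive contractions with
\[ee'=e'\quad\text{and}\quad\|e\psi(r)e\|\leq 1/n.\]
To $\s\in S_n$ we attach two $n$-tuples $\s^\flat$ and $\s^\sharp$ of self-adjoint matrices:
\[\s^\flat_l:=e'\psi(a_l)e'\in M_k(D),\qquad \s^\sharp_l:=\big[e\psi(a_ia_la_j)e\big]_{i,j\leq n}\in M_{nk}(D).\]
We say that $\s\in S_n$ is \emph{self-dilating} if there are finitely many $v_\nu\in M_{k,nk}(D)$ with
\[\Big\|\sum_\nu v_\nu^*\s_l^\flat v_\nu-\s_l^\sharp\Big\|<1/n\quad\text{for all }l\leq n.\]
\end{df}

The set $S_n$ is closed under finite direct sums, and it contains the triple $\s_0:=(\psi_0(\cdot)1_D,1,1)$.

\begin{prop}\label{hom}
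Suppose that, for every $n$, some self-dilating triple in $S_n$ has $\s_0$ as a direct summand. Then there is a $*$-homomorphism $\Phi:B\to(D\otimes\Ot)^\U$, induced by a sequence of c.c.p.\ maps, with $I\subseteq\ker\Phi\subseteq\ker\psi_0$.
\end{prop}

\begin{proof}
Let $(\psi,e,e')$ be the given triple in $S_n$. Write $v_\nu=(v_{\nu 1},\dots,v_{\nu n})$ with $v_{\nu i}\in M_k(D)$, choose isometries $t_\nu\in \Ot$ with orthogonal ranges, and set
\[w_i:=\sum_\nu e'v_{\nu i}\otimes t_\nu\in M_k(D)\otimes\Ot\cong D\otimes \Ot\qquad(i\leq n).\]
Then $(e\otimes1)w_i=w_i$, and $w_i^*(\psi(a_l)\otimes 1)w_j$ is within $1/n$ of $e\psi(a_ia_la_j)e\otimes 1$. Taking $l=1$ gives $\|w_i\|^2\leq 2$.

Now let $n$ vary and pass to $M:=(D\otimes\Ot)^\U$. We obtain a u.c.p.\ map $\phi:B\to M$ induced by u.c.p.\ maps, a positive contraction $e\in M$, and elements $w_1,w_2,\ldots\in M$ such that
\begin{equation}\label{rel}
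ew_i=w_i,\qquad w_i^*\phi(a)w_j=e\phi(a_iaa_j)e
\end{equation}
for all $a\in B$ and all $i,j$. Moreover, $e\phi(r)e=0$ and $|\psi_0(a)|\leq\|e\phi(a)e\|$ for all $a\in B$. Put $w:=w_1$.

Represent $M$ faithfully and let $\phi=V^*\pi(\cdot)V$ be a Stinespring dilation. We have
\[|\pi(a_i)Vw-Vw_i|^2=w^*\phi(a_i^2)w-w^*\phi(a_i)w_i-w_i^*\phi(a_i)w+w_i^*w_i=0,\]
since each of the four products equals $e\phi(a_i^2)e$ by \eqref{rel}. Multiplying the identity $\pi(a_i)Vw=Vw_i$ by $V^*\pi(b)$ gives $\phi(ba_i)w=\phi(b)w_i$, and in particular $w_i=\phi(a_i)w$. Therefore
\begin{equation}\label{mult}
\phi(b)\phi(a)w=\phi(ba)w,\qquad e\phi(a)w=\phi(a)w\qquad(a,b\in B).
\end{equation}

Write $\Delta(a,b):=\phi(ab)-\phi(a)\phi(b)$, and let $R$ be the closed linear span of $\phi(B)wM$. By \eqref{mult}, the right ideal $R$ is invariant under left multiplication by $N:=C^*(\phi(B),ww^*)$, and it is annihilated on the left by $1-e$ and by every $\Delta(a,b)$. Thus $R$ contains the ideal of $N$ generated by $ww^*$. This ideal has an approximate unit that is quasicentral in $N$. By countable saturation of $M$, there is a positive contraction $h\in M$ with
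\[hw=w,\qquad eh=h,\qquad [h,\phi(a)]=0,\qquad \Delta(a,b)h=0\qquad(a,b\in B).\]

Set $z:=wh^{1/2}$. Since $w^*w=e^2$, we have $z^*z=h$ and $hz=z$. We claim that $z$ commutes with $\phi(B)$. For $T:=\phi(a)w-w\phi(a)$, equations \eqref{rel} and \eqref{mult} give
\[T^*T=e\phi(a^*a)e-e\phi(a^*)e\phi(a)-\phi(a^*)e\phi(a)e+\phi(a^*)e^2\phi(a).\]
The element $h^{1/2}$ commutes with $\phi(B)$ and absorbs $e$, so $T^*Th^{1/2}=\Delta(a^*,a)h^{1/2}=0$. Thus $[\phi(a),z]=Th^{1/2}=0$, as claimed.

It follows that $Z:=C^*(z)$ commutes with $\phi(B)$ and is annihilated by every $\Delta(a,b)$. The element $h\in Z$ is gapped: if $\sigma(h)\neq0$, then $\sigma(h)\sigma(z)=\sigma(z)\neq 0$, so $\|\sigma(h)\|=1$. Let $p\in Z\otimes\Ot$ be given by Lemma \ref{proj}. Then
\[\Phi(a):=(\phi(a)\otimes 1)p\]
defines a $*$-homomorphism from $B$ into $M\otimes \Ot\subseteq(D\otimes\Ot\otimes\Ot)^\U\cong M$. It is induced by c.c.p.\ maps because it is a compression of $\phi\otimes 1$.

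The annihilator of $\phi(a)\otimes 1$ in $Z\otimes \Ot$ is an ideal, so $\Phi(a)=0$ if and only if $\phi(a)h=0$. As $h\phi(r)h=he\phi(r)eh=0$, we get $\Phi(r)=0$, whence $I\subseteq\ker\Phi$. If $\Phi(a)=0$, then $e\phi(a)e=w^*\phi(a)hw=0$, whence $\psi_0(a)=0$.
\end{proof}

\section{The space of gauges}\label{secgauge}

We now look for self-dilating triples by duality. Fix $n\geq 1$, and write $\e:=1/n$ and $S:=S_n$. By a \emph{matrix tuple} we mean an $n$-tuple $\theta$ of self-adjoint elements of $M_k(D)$ for some $k$.

\begin{df}
Let $c=(c_1,\dots,c_n)$ be a tuple of self-adjoint contractions that commute with $D$, in a C$^*$-algebra containing $D$ unitally. The \emph{gauge} of $c$ is the function $\de_c$ on matrix tuples given by
\[\de_c(\theta):=\|(\theta\cdot c)_+\|,\qquad\text{where }\theta\cdot c:=\sum_{l\leq n}\theta_l(1_k\otimes c_l).\]
We let $\G$ be the set of all gauges, with the pointwise order and the topology of pointwise convergence.
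\end{df}

Taking ultraproducts of tuples shows that $\G$ is closed in the product of the intervals $[0,\sum_l\|\theta_l\|]$, so $\G$ is compact Hausdorff. Taking direct products of tuples shows that $\G$ is closed under arbitrary pointwise suprema. It is also closed under multiplication by scalars in $[0,1]$. Gauges are invariant under unitary conjugation of matrix tuples, and $\de(\theta\oplus\theta')=\max(\de(\theta),\de(\theta'))$.

The following separation argument is of the kind used in \cite{KR2}.

\begin{lemma}\label{separation}
Let $\theta\in M_k(D)^n$ and $\theta'\in M_m(D)^n$ be matrix tuples. Suppose that $\de(\theta')<\e$ for every gauge $\de$ with $\de(\theta)=0$. Then there are finitely many $v_\nu\in M_{k,m}(D)$ with $\|\sum_\nu v_\nu^*\theta_lv_\nu-\theta'_l\|<\e$ for all $l\leq n$.
\end{lemma}

\begin{proof}
If not, the convex cone of all tuples $(\sum_\nu v_\nu^*\theta_lv_\nu)_l$ misses the open $\e$-ball around $\theta'$. By Hahn--Banach, there are hermitian functionals $f_l$ on $M_m(D)$ with $\sum_l\|f_l\|=1$ such that
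\[\sum_l f_l(\theta'_l)\geq\e\qquad\text{and}\qquad\sum_lf_l(v^*\theta_lv)\leq 0\quad\text{for all }v\in M_{k,m}(D).\]
The GNS representation of the state $f:=\sum_l|f_l|$ acts on $H^m$, where $H$ carries a unital representation of $D$. This representation is faithful because $D$ is simple. Let $\xi\in H^m$ be the cyclic vector. Since $-f\leq f_l\leq f$, there are self-adjoint contractions $c_l\in D'$ with $f_l(d)=\langle d(1_m\otimes c_l)\xi,\xi\rangle$.

Now $\langle(\theta\cdot c)v\xi,v\xi\rangle\leq0$ for all $v$, and the vectors $v\xi$ are dense in $H^k$. So $\de_c(\theta)=0$. On the other hand, $\de_c(\theta')\geq\langle(\theta'\cdot c)\xi,\xi\rangle\geq\e$, a contradiction.
\end{proof}

\begin{df}
A gauge $\de$ is \emph{stable} if, for every $\s\in S$,
\[\de(\s^\sharp)<\e\quad\Longrightarrow\quad\de(\s^\flat)=0.\]
We let $\St$ be the set of stable gauges, and $X_n$ the connected component of the zero gauge in $\St$.
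\end{df}

The set $\St$ is closed in $\G$, hence compact. The maximum $\de\vee\de'$ of two stable gauges is stable.

\begin{prop}\label{component}
If $\de(\s_0^\sharp)=0$ for every $\de\in X_n$, then some self-dilating triple in $S_n$ has $\s_0$ as a direct summand.
\end{prop}

\begin{proof}
We first describe a supply of stable gauges. For $T\subseteq S$, let $d_T$ be the largest gauge that vanishes at $\s^\flat$ for all $\s\in T$. It decreases as $T$ grows. Moreover,
\begin{equation}\label{finite}
d_T=\inf\{d_F \ : \ F\subseteq T\text{ finite}\},
\end{equation}
because the right-hand side is the limit of a decreasing net of gauges, hence a gauge, and it vanishes at $\s^\flat$ for all $\s\in T$. Define
\[T_0:=T,\qquad T_{j+1}:=T_j\cup\{\s\in S \ : \ d_{T_j}(\s^\sharp)<\e\},\qquad\overline T:=\bigcup_jT_j.\]
If $d_{\overline T}(\s^\sharp)<\e$, then $\s\in\overline T$ by \eqref{finite}. Thus $d_{\overline T}$ is stable.

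In a compact Hausdorff space, a component is the intersection of the clopen sets containing it. So there is a clopen subset $U$ of $\St$ with
\[0\in U\subseteq\{\de \ : \ \de(\s_0^\sharp)<\e\}.\]
A chain in $U$ converges to its supremum, so by Zorn's lemma $U$ has a maximal element $\mu$. Set
\[K:=\{\s\in S \ : \ \mu(\s^\sharp)<\e\},\]
and note that $\s_0\in K$. As $T$ ranges over the finite subsets of $K$ containing $\s_0$, the gauges $d_{\overline T}$ decrease to a gauge $\nu$ with $\nu(\s^\flat)=0$ for all $\s\in K$.

For each $t\in[0,1]$, the gauge $\mu\vee t\nu$ is stable. Indeed, if its value at $\s^\sharp$ is less than $\e$, then $\s\in K$, so both $\mu$ and $\nu$ vanish at $\s^\flat$. These gauges form a path in $\St$ starting at $\mu$, whence $\mu\vee\nu\in U$. The stable gauges $\mu\vee d_{\overline T}$ converge to $\mu\vee\nu$, so $\mu\vee d_{\overline T}\in U$ for some finite $T\subseteq K$ containing $\s_0$. By maximality, $d_{\overline T}\leq\mu$. In particular,
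\begin{equation}\label{return}
d_{\overline T}(\s^\sharp)<\e\quad\text{for all }\s\in T.
\end{equation}

Call a finite set $F\subseteq S$ \emph{good} if $d_F(\s^\sharp)<\e$ for all $\s\in F\setminus T$. The set $T$ is good, and a finite union of good sets is good. By \eqref{finite} and induction on $j$, every element of $T_j$ lies in a good set. Using \eqref{finite} and \eqref{return}, we therefore find a finite set $F\supseteq T$ such that $d_F(\s^\sharp)<\e$ for \emph{all} $\s\in F$.

Let $\s$ be the direct sum of the triples in $F$. A gauge that vanishes at $\s^\flat$ is at most $d_F$, so its value at $\s^\sharp$ is less than $\e$. By Lemma \ref{separation}, $\s$ is self-dilating.
\end{proof}

\section{The main result}\label{secmain}

It remains to convert the component $X_n$ into a projection. We treat two cases at once, using a tensor norm $\gamma$:
\begin{itemize}
\item[(max)] $B=C^*(\f_\infty)$ and $\gamma=\max$, with $I$ and $D$ arbitrary;
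\item[(min)] $I=0$, $D=\C$, and $\gamma=\min$, with $B$ arbitrary.
\end{itemize}
We keep $n$, $\e$, and $S$ as in Section \ref{secgauge}. The term \emph{ample} is explained in Appendix \ref{appample}.

Suppose that $D$ acts unitally on $H$. For a u.c.p.\ map $\psi:B\to M_k(D)$ and $z=\sum_i b_i\otimes m_i\in B\odot D'$, we write
\[\psi\cdot z:=\sum_i\psi(b_i)(1_k\otimes m_i)\in\B(H^k).\]
In both of our cases, these operators detect positivity for the norm $\gamma$ (Lemma \ref{positivity}). The next lemma says that a stable gauge produces a gap, uniformly over families.

\begin{lemma}\label{comparison}
Let $D$ act unitally on $H$, let $\Lambda$ be a set, and let $c,c'$ be $n$-tuples of self-adjoint contractions in $\M:=\ell^\infty(\Lambda,D')$. Suppose that, for each $\lambda\in\Lambda$, the tuples $c(\lambda)$ and $c'(\lambda)$ have the same gauge, this gauge is stable, and $C^*(D,c'(\lambda))$ acts amply on $H$. Set
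\[x:=\sum_{l\leq n}a_l\otimes c_l,\qquad y:=\sum_{l\leq n}a_l\otimes c'_l.\]
If $\sigma$ is a unital representation of $B\otimes_\gamma\M$ with $\sigma(r\otimes 1)=0$ and $\sigma(y)\leq\e/(2n)$, then $\sigma(x)\leq0$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and set $L:=16n^2/(\e\eta)$. We will find contractions $v_1,\dots,v_n\in\M$ such that, with $w:=\sum_ja_j\otimes v_j$,
\begin{equation}\label{cert}
x\leq\eta+L\Big(r\otimes 1+w^*yw-\frac{\e}{2}\sum_j1\otimes v_j^*v_j\Big)\quad\text{in }B\otimes_\gamma\M.
\end{equation}
This suffices. Indeed, $w^*w\leq n\sum_j1\otimes v_j^*v_j$, so \eqref{cert} gives $\sigma(x)\leq\eta$, and $\eta$ is arbitrary.

By Lemma \ref{positivity}, we may work one coordinate at a time, and we drop $\lambda$ from the notation. Let $\Omega$ be the set of functionals on $B\odot D'$ of the form
\[\omega(z)=\langle(\psi\cdot z)\xi,\xi\rangle,\]
where $\psi:B\to M_k(D)$ is u.c.p.\ and $\xi\in H^k$ is a unit vector. Taking direct sums shows that $\Omega$ is convex. We need \eqref{cert} to hold after applying each $\omega\in\Omega$.

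Put $N:=C^*(D,c')$, view $D$ diagonally inside $M_n(N)$, and set
\[\tilde y:=\sum_{i,j,l\leq n}a_ia_la_j\otimes(e_{ij}\otimes c'_l)-\frac\e2\ \in\ B\odot M_n(N\cap D'),\]
where the $e_{ij}$ are matrix units. Let $\mathcal K$ be the set of c.c.p.\ $D$-bimodule maps $\Theta:M_n(N)\to\B(H)$. It is convex and compact in the point-weak$^*$ topology, and its members send $M_n(N\cap D')$ into $D'$.

\smallskip
\noindent\emph{Claim.} For each $\omega\in\Omega$ there is $\Theta\in\mathcal K$ with
\begin{equation}\label{claim}
\omega(x)\leq\eta+L\,\omega\big(r\otimes 1+(\id\otimes\Theta)(\tilde y)\big).
\end{equation}

Let $\omega$ be given by $\psi$ and $\xi$, and let $\tau$ be the vector state of $\xi$ on $M_k(D)$. Define $Y:=\psi\cdot\tilde y\in M_k(M_n(N))$ using the action of $D$ on $H^n$. On the self-adjoint part of $M_k(M_n(N))$, consider the sublinear functional
\[P(Z):=\inf\{\tau(d) \ : \ d\in M_k(D),\ d\geq0,\ d\geq Z\}.\]
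We first show that
\begin{equation}\label{half}
\omega(x)\leq\eta+L\big(\omega(r\otimes1)+P(Y)\big).
\end{equation}
Take a positive $d\in M_k(D)$ with $d\geq Y$, and set $b:=d+\psi(r)$. Choose continuous $g,g':[0,\infty)\to[0,1]$ such that $g$ is $1$ on $[0,\e/8]$ and $0$ on $[\e/4,\infty)$, while $g'$ is $1$ on $[0,\e/16]$ and $0$ on $[\e/8,\infty)$. Put $e:=g(b)$ and $e':=g'(b)$. As $ebe\leq\e/4$, the triple $\s:=(\psi,e,e')$ lies in $S$. Up to a permutation of coordinates,
\[\s^\sharp\cdot c'=e(Y+\e/2)e\leq3\e/4.\]
Since $\de_c=\de_{c'}$ is stable, we get $e'(\psi\cdot x)e'=\s^\flat\cdot c\leq0$. Also $\|\psi\cdot x\|\leq n$ and $(1-e')^2\leq16b/\e$. Hence
\[\omega(x)\leq2n\|(1-e')\xi\|\leq\eta+\frac{n^2}{\eta}\|(1-e')\xi\|^2\leq\eta+L\tau(b).\]
Taking the infimum over $d$ gives \eqref{half}.

By Hahn--Banach, there is a hermitian functional $f$ on $M_k(M_n(N))$ with $f\leq P$ and $f(Y)=P(Y)$. It is positive, since $P$ vanishes on negative elements, and $f\leq\tau$ on $M_k(D)_+$. Its GNS representation acts on $K^k$, for a unital representation $\pi$ of $M_n(N)$ on a space $K$. Let $\zeta$ be the cyclic vector. Extend the map $d\xi\mapsto d\zeta$ by zero on the orthogonal complement of $M_k(D)\xi$. This gives a contraction $H^k\to K^k$ intertwining $M_k(D)$, so it has the form $1_k\otimes u$ for a contraction $u:H\to K$ intertwining $D$. Then $\Theta:=u^*\pi(\cdot)u$ lies in $\mathcal K$, and
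\[\omega\big((\id\otimes\Theta)(\tilde y)\big)=f(Y)=P(Y).\]
Together with \eqref{half}, this proves the Claim.

\smallskip
The difference of the two sides of \eqref{claim} is affine in $\omega$, and affine and continuous in $\Theta$. By the minimax theorem \cite{Fan}, a single $\Theta\in\mathcal K$ satisfies \eqref{claim} for all $\omega\in\Omega$. Since $N$ acts amply, Stinespring's theorem gives a contraction $v:H\to H^n$ with $\Theta(Z)=v^*Zv$. The bimodule property yields $|dv-vd|^2=0$ for $d\in D$, so the entries $v_1,\dots,v_n$ of $v$ lie in $D'$. Finally,
\[(\id\otimes\Theta)(\tilde y)=w^*yw-\frac\e2\sum_j1\otimes v_j^*v_j,\]
which proves \eqref{cert}.
\end{proof}

For a C$^*$-algebra $A$, let $\Pl(A)$ denote the class of C$^*$-algebras $C$ such that $A\odot C$ has a projectionless C$^*$-completion. By Corollary \ref{gapless}, $\Pl(\Ot)$ is the class of gapless algebras. Let $\pi_0$ be the GNS representation of $\psi_0$, regarded as a representation of $B/I$.

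\begin{prop}\label{obstruction}
Suppose that $\de(\s_0^\sharp)>0$ for some $\de\in X_n$. Then there are $C\in\Pl(D)$ with $C\cong C\otimes \Ot$ and a projection in $(B/I)\otimes_\gamma C$ whose image in $\pi_0(B/I)\otimes C$ is nonzero.
\end{prop}

\begin{proof}
Write $X:=X_n$ and $A:=B/I$. We realize each gauge in $X$ by a tuple, with no attempt at continuity, and then restore the topology of $X$ by attaching a mapping cylinder.

By Lemma \ref{ample}, we may represent $D$ on a Hilbert space $H$ so that each $\de\in X$ is the gauge of a tuple $c(\de)$ in $D'$ for which $C^*(D,c(\de))$ acts amply. We take $c(0)=0$. By the same lemma, we may represent the ultrapowers $\B(H)^\V$, for all ultrafilters $\V$ on the set $X$, amply on one Hilbert space $\tilde H$ in such a way that all of these representations agree on $D$. This gives $*$-homomorphisms
\[\rho_\V:\ell^\infty(X,\B(H))\to\B(\tilde H),\qquad\|\rho_\V(g)\|=\lim_{\de\to\V}\|g(\de)\|.\]
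The gauge of $\rho_\V(c)$ is the limit of $\V$ in the compact space $X$, and $C^*(D,\rho_\V(c))$ acts amply on $\tilde H$.

Let $\Lambda$ be the set of pairs $(\V,\W)$ of ultrafilters on $X$ with the same limit. Define $\alpha,\beta:\ell^\infty(X,\B(H))\to\ell^\infty(\Lambda,\B(\tilde H))$ by
\[\alpha(g)(\V,\W):=\rho_\V(g),\qquad\beta(g)(\V,\W):=\rho_\W(g).\]
Let $\mathcal E$ be the C$^*$-algebra of pairs $(g,f)$, where $g\in\ell^\infty(X,\B(H))$, the function $f:[0,1]\to\ell^\infty(\Lambda,\B(\tilde H))$ is continuous, and
\[g(0)=0,\qquad f(0)=\alpha(g),\qquad f(1)=\beta(g).\]

We claim that $\mathcal E$ is gapless. Let $(g,f)$ be gapped with constant $\kappa$. For each $\lambda\in\Lambda$, the continuous function $t\mapsto\|f(t)(\lambda)\|$ takes values in $\{0\}\cup[\kappa,\infty)$, so it vanishes everywhere or nowhere. Put $Z:=\{\de\in X:g(\de)\neq0\}$, and note that $\|g(\de)\|\geq\kappa$ on $Z$. If $Z$ had a boundary point, there would be ultrafilters $\V\ni Z$ and $\W\ni X\setminus Z$ converging to it. For $\lambda=(\V,\W)$, we would have $\|f(0)(\lambda)\|\geq\kappa$ and $f(1)(\lambda)=0$, which is impossible. So $Z$ is clopen. As $X$ is connected and $0\notin Z$, we get $g=0$. Then $f(0)=0$, so $f=0$, proving the claim.

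The algebra $D$ acts on $\mathcal E$ by multipliers. Let $C_1\subseteq\mathcal E$ consist of the elements that commute with $D$, and set $C:=C_1\otimes\Ot$. Multiplication gives a $*$-homomorphism $D\odot C\to\mathcal E\otimes\Ot$. Since $D$ is a central simple algebra, every $D$-sub-bimodule of $D\odot C$ has the form $D\odot V$ for a subspace $V\subseteq C$. Our homomorphism is injective on $1\otimes C$, so it is injective. By Corollary \ref{gapless}, $\mathcal E\otimes \Ot$ is projectionless. Hence $C\in\Pl(D)$.

Next we find a gapped element of $A\otimes_\gamma C_1$. Set
\[\M_1:=\ell^\infty(X\setminus\{0\},D'\cap\B(H)),\qquad\M_2:=\ell^\infty(\Lambda,D'\cap\B(\tilde H)),\]
and extend elements of $\M_1$ by zero at $0$. The extension
\[0\to C_0((0,1),\M_2)\to C_1\to\M_1\to0\]
has the c.c.p.\ section $\ell(g):=(g,\,t\mapsto(1-t)\alpha(g)+t\beta(g))$. It therefore remains exact after applying $A\otimes_\gamma-$. Consequently, every irreducible representation of $A\otimes_\gamma C_1$ factors either through $A\otimes_\gamma\M_1$, or through evaluation at some $t\in(0,1)$, which maps onto $A\otimes_\gamma\M_2$.

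Let $x$ be the image of $\sum_la_l\otimes c_l$ in $A\otimes_\gamma\M_1$, and let $x_\alpha,x_\beta\in A\otimes_\gamma\M_2$ be the images of $x$ under $\id\otimes\alpha$ and $\id\otimes\beta$. Put $b:=(\id\otimes\ell)(x_+)$. Suppose that an irreducible representation $\sigma$ satisfies $\|\sigma(b)\|\leq\e/(4n)$. In the first case, $\sigma(b)=\sigma(x_+)$, and Lemma \ref{comparison} with $c'=c$ gives $\sigma(b)=0$. In the second case,
\[\sigma(b)=(1-t)\sigma(x_\alpha)_++t\sigma(x_\beta)_+,\]
so one of $\sigma(x_\alpha)$ and $\sigma(x_\beta)$ is at most $\e/(2n)$. The tuples $\alpha(c)$ and $\beta(c)$ have the same stable gauge in each coordinate. Lemma \ref{comparison} therefore gives both $\sigma(x_\alpha)\leq0$ and $\sigma(x_\beta)\leq0$, and again $\sigma(b)=0$. Thus $b$ is gapped.

Finally, take $\de\in X$ with $\de(\s_0^\sharp)>0$. Let $\xi_0$ be the cyclic vector of $\pi_0$, and let $R$ send the $j$th basis vector of $\C^n$ to $\pi_0(a_j)\xi_0$. Then
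\[\s_0^\sharp\cdot c(\de)=(R\otimes1)^*\Big(\sum_l\pi_0(a_l)\otimes c_l(\de)\Big)(R\otimes1),\]
so $\sum_l\pi_0(a_l)\otimes c_l(\de)$ has nonzero positive part. This positive part is the image of $b$ under the tensor product of $\pi_0$ and evaluation at $\de$. So $b$ has nonzero image in $\pi_0(A)\otimes C_1$. Lemma \ref{proj} now provides the desired projection in $(A\otimes_\gamma C_1)\otimes\Ot=A\otimes_\gamma C$.
\end{proof}

We can now prove the theorem announced in the introduction, which is the case $D=\Ot$ of the following.

\begin{thm}\label{main}
Let $D$ be a unital simple C$^*$-algebra with $D\cong D\otimes\Ot$, and let $A$ be a separable C$^*$-algebra. The following are equivalent:
\begin{enumerate}
\item $A$ embeds into $D^\U$;
\item $\Pl(D)\subseteq\Pl(A)$;
\item for every $C\in\Pl(D)$, every projection in $A\otimes_{\max}C$ vanishes in $A\otimes C$.
\end{enumerate}
\end{thm}

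\begin{proof}
$(1)\Rightarrow(2)$. Let $\Phi:A\to D^\U$ be an embedding, let $(\Phi_j(a))_j$ be a representing sequence for $\Phi(a)$, and let $E$ be a projectionless completion of $D\odot C$. Then $a\otimes c\mapsto(\Phi_j(a)\otimes c)_j$ defines a $*$-homomorphism $A\odot C\to E^\U$. If it kills $\sum_ib_i\otimes c_i$, then applying slice maps gives $\Phi(\sum_if(c_i)b_i)=0$ for every $f\in C^*$, so $\sum_ib_i\otimes c_i=0$. Projections lift from ultrapowers, so $E^\U$ is projectionless. The closure of $A\odot C$ in $E^\U$ is the required completion.

$(2)\Rightarrow(3)$. The map $A\otimes_{\max}C\to A\otimes C$ factors through every C$^*$-completion of $A\odot C$.

$(3)\Rightarrow(1)$. Every $C\in\Pl(D)$ is projectionless, so (3) passes to the unitization of $A$. We may thus assume that $A$ is unital and nonzero. Write $A=C^*(\f_\infty)/I$, let $\psi_0$ be a faithful state on $A$, and work in the case (max). By (3) and Proposition \ref{obstruction}, the hypothesis of Proposition \ref{component} holds for every $n$. Proposition \ref{hom} then gives a $*$-homomorphism $A\to(D\otimes\Ot)^\U\cong D^\U$ whose kernel is annihilated by $\psi_0$. It is injective because $\psi_0$ is faithful.
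\end{proof}

\begin{thm}\label{mainlift}
A separable C$^*$-algebra $A$ has a liftable embedding into $\Ot^\U$ if and only if $A\otimes C$ is projectionless for every gapless $C$.
\end{thm}

\begin{proof}
Suppose that c.c.p.\ maps $\phi_j:A\to\Ot$ induce an embedding. For any $C$, the maps $\phi_j\otimes\id$ induce a $*$-homomorphism
\begin{equation}\label{minemb}
A\otimes C\to(\Ot\otimes C)^\U.
\end{equation}
As in the previous proof, it is injective on $A\odot C$. It is then injective, by minimality of the spatial norm. If $C$ is gapless, its target is projectionless.

For the converse, we may again assume that $A$ is unital and nonzero. Work in the case (min) with $B=A$ and a faithful state $\psi_0$. An algebra $C$ as in Proposition \ref{obstruction} is projectionless and $\Ot$-stable, hence gapless. So the conclusion of that proposition fails for every $n$, and Propositions \ref{component} and \ref{hom} give a liftable embedding.
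\end{proof}

\begin{nrmk}
In both theorems it is enough to consider separable $C$, since both tensor products are the inductive limits of their restrictions to separable subalgebras of $C$.
\end{nrmk}

\begin{nrmk}
In the language of C$^*$-algebras without a symbol for the unit, a separable $A$ embeds into $D^\U$ exactly when it satisfies the universal theory of $D$ (see \cite{FHL}). By Theorem \ref{main}, two separable, unital, simple, $\Ot$-stable algebras $D_1$ and $D_2$ have the same universal theory in this language if and only if $\Pl(D_1)=\Pl(D_2)$.
\end{nrmk}

\section{Some consequences}

Combining Lemma \ref{ghost} with Theorem \ref{mainlift}, we see that exactness is only needed on projections if one is content to embed into an ultrapower.

\begin{cor}\label{noghost}
If $A$ has no ghost projections, then every separable C$^*$-subalgebra of $A$ has a liftable embedding into $\Ot^\U$. In particular, every counterexample to the Kirchberg embedding problem has a ghost projection.
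\end{cor}

Let $C$ be the section algebra of a continuous field over a compact Hausdorff space $Y$. For $z\in A\otimes C$, write $z_y$ for the image of $z$ in $A\otimes C_y$. Kirchberg and Wassermann \cite{KW} showed that $A$ is exact if and only if the function $y\mapsto\|z_y\|$ is always continuous. Restricting this condition to projections gives precisely liftable embeddability.

\begin{cor}\label{fields}
A separable C$^*$-algebra $A$ has a liftable embedding into $\Ot^\U$ if and only if the following holds: for every continuous field $C$ over a connected compact Hausdorff space and every projection $p\in A\otimes C$, the function $y\mapsto\|p_y\|$ is constant.
\end{cor}

\begin{proof}
Suppose that c.c.p.\ maps $\phi_j$ induce an embedding and that $p_{y_0}=0$. Put $z_j:=(\phi_j\otimes\id)(p)$ and $\eta_j:=\|z_j^2-z_j\|$, so that $\lim_\U\eta_j=0$. The function $y\mapsto\|(z_j)_y\|$ is continuous because $\Ot$ is exact. It vanishes at $y_0$, and each of its values $t\in[0,1]$ satisfies $t-t^2\leq\eta_j$. By connectedness, it is bounded by $2\eta_j$ as soon as $\eta_j<1/4$. Since the map \eqref{minemb} for $C_y$ is injective, $p_y=0$ for all $y$.

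Conversely, let $C$ be gapless. Consider the compact space of all C$^*$-seminorms on $C$, with the topology of pointwise convergence. We claim that the component $Y$ of $0$ contains the norm of $C$. If not, some clopen set $U$ contains $0$ but not the norm. By Zorn's lemma $U$ has a maximal element $\mu$, and its kernel $J$ is nonzero. The ideals generated by the elements $(c-\eta)_+$, for $c\in J_+$ and $\eta>0$, form a directed family with dense union in $J$. Their quotient seminorms decrease to $\mu$, so one of them lies in $U$, and it equals $\mu$ by maximality. Thus $J$ is generated by $(c-\eta)_+$ for some $c\in J_+$. This $c$ is gapped and nonzero, a contradiction.

The quotients of $C$ by the seminorms in $Y$ form a continuous field over $Y$ whose section algebra contains $C$. One fiber is $0$ and another is $C$. By hypothesis, $A\otimes C$ is projectionless, and Theorem \ref{mainlift} applies.
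\end{proof}

Our proof also locates the part of an algebra that cannot be embedded.

\begin{cor}
Let $D$ be as in Theorem \ref{main} and let $A$ be separable and unital. Let $J$ be the ideal of $A$ generated by the slices $(\id\otimes f)(p)$, where $C\in\Pl(D)$, $f\in C^*$, and $p$ is a projection in $A\otimes_{\max}C$. Then every $*$-homomorphism $A\to D^\U$ kills $J$, and $A/J$ embeds into $D^\U$.
\end{cor}

\begin{proof}
An ideal $J'$ contains $J$ exactly when every such $p$ vanishes in $(A/J')\otimes C$. The first assertion therefore follows by applying $(1)\Rightarrow(3)$ of Theorem \ref{main} to the image of the homomorphism. For the second, assume $J\neq A$ and repeat the proof of $(3)\Rightarrow(1)$ with $\psi_0$ a faithful state on $A/J$. The resulting homomorphism has kernel contained in $J$, hence equal to $J$.
\end{proof}

Finally, we record some permanence properties. The first is the analog of Voiculescu's homotopy invariance of quasidiagonality \cite{V}.

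\begin{cor}
Let $D$ be as in Theorem \ref{main}, let $A$ be separable, and let $J$ be an ideal of $A$.
\begin{enumerate}
\item If $A$ is homotopy dominated by a separable algebra that embeds into $D^\U$, then $A$ embeds into $D^\U$.
\item If $J$ embeds into $D^\U$ and $A/J$ is nuclear, then $A$ embeds into $D^\U$.
\item If $A\to A/J$ has a c.c.p.\ section and both $J$ and $A/J$ have liftable embeddings into $\Ot^\U$, then so does $A$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $C\in\Pl(D)$ and let $p\in A\otimes_{\max}C$ be a projection.

(1) Take $\alpha:A\to A'$ and $\beta:A'\to A$ with $A'$ embeddable and $\beta\alpha$ homotopic to $\id_A$. In $A\otimes C$, the projection $(\beta\alpha\otimes\id)(p)$ is zero, and it is homotopic to the image of $p$.

(2) The algebra $A/J$ embeds into $\Ot^\U$, hence into $D^\U$. So $(A/J)\otimes_{\max}C=(A/J)\otimes C$ is projectionless. Thus $p\in J\otimes_{\max}C$, and $p$ vanishes in $J\otimes C$.

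(3) For gapless $C$, the algebra $A\otimes C$ is an extension of $(A/J)\otimes C$ by $J\otimes C$, and both of these are projectionless.
\end{proof}

\section{The Haagerup property and coarse embeddability}

We now verify the hypothesis of Corollary \ref{noghost} for a large class of crossed products. It is known that a uniform Roe algebra can have noncompact ghosts while all of its ghost projections are compact. Roe and Willett \cite[Section 5]{RW} deduce this, for a space that coarsely embeds into Hilbert space, from results on $K$-theory. We must allow arbitrary coefficients, which need not carry traces, so we use a direct argument.

\begin{prop}\label{decay}
Let a countable group $G$ act on a unital exact C$^*$-algebra $E$, and let $A$ be the full or the reduced crossed product. Suppose that $\id_A$ is a point-norm limit of u.c.p.\ maps $m:A\to A$ of the form
\[m(du_g)=h(g)du_g\qquad(d\in E,\ g\in G),\]
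where $h:G\to E$ satisfies $\|h(g)\|\to0$ as $g\to\infty$. Then $A$ has no ghost projections.
\end{prop}

\begin{proof}
Suppose that $A\otimes\Pi$ contains a ghost projection, and let $p\neq0$ be its image in $Q:=(A\otimes\Pi)/(A\otimes\Pi_0)$. Let $Q_g\subseteq Q$ be the image of $Eu_g\otimes\Pi$. The completely contractive Fourier projections $A\to Eu_g$ induce contractions $\mathbb E_g:Q\to Q_g$. The maps $m$ induce u.c.p.\ maps on $Q$, which we denote by the same letter. Since $E$ is exact and the ghost projection vanishes in $A\otimes(\Pi/\Pi_0)$, we have
\begin{equation}\label{fourier}
\mathbb E_g(p)=0\quad\text{for all }g\in G.
\end{equation}
We will contradict this by finding a state that is large on $p$ and has summable Fourier coefficients.

Choose a finite symmetric set $F\subseteq G$ and a self-adjoint contraction $q=\sum_{s\in F}q_s$, with $q_s\in Q_s$, such that $\|q-p\|\leq1/60$. Choose $m$ with $\|m(p)-p\|\leq1/60$. Let $G_0$ be the subgroup generated by $F$. The conditional expectation onto the crossed product by $G_0$ fixes $q$. After composing $m$ with it, we may assume that $h$ vanishes off $G_0$ and that $\|m(p)-p\|\leq1/20$. Then
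\[\|q^2-p\|\leq1/10\quad\text{and}\quad\|q\,m(p)\,q-p\|\leq3/20.\]
It follows that
\[\omega\mapsto\omega(q\,m(\cdot)\,q)/\omega(q^2)\]
is a weak$^*$ continuous map of the nonempty compact convex set of states $\omega$ on $Q$ with $\omega(p)\geq1/2$ into itself. By the Schauder--Tychonoff theorem, it has a fixed point $\omega$.

Let $f(g)\leq1$ be the norm of the restriction of $\omega$ to $Q_g$. As $\omega(q^2)\geq2/5$, the fixed point equation gives
\[f(g)\leq K\|h(g)\|\max_{s,t\in F}f(sgt),\qquad K:=\frac52\Big(\sum_{s\in F}\|q_s\|\Big)^2.\]
In particular, $f$ vanishes off $G_0$. Let $\beta_l$ and $\theta_l$ be the suprema of $f(g)$ and of $\|h(g)\|$ over the elements $g\in G_0$ whose word length with respect to $F$ is at least $l$. Then $\beta_l\leq K\theta_l\beta_{l-2}$ and $\theta_l\to0$. So $\beta_l$ decays faster than every exponential, and
\[\sum_{g\in G}f(g)\leq\sum_{l\geq0}|F|^l\beta_l<\infty.\]
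Therefore $\sum_g\omega\circ\mathbb E_g$ converges in norm. Its sum agrees with $\omega$ on each $Q_g$, hence everywhere. By \eqref{fourier}, $\omega(p)=0$, a contradiction.
\end{proof}

\begin{thm}\label{groups}
Let $G$ be a countable group.
\begin{enumerate}
\item If $G$ has the Haagerup property, then $C^*(G)$ has a liftable embedding into $\Ot^\U$. So do the full and reduced crossed products of every action of $G$ on a separable exact C$^*$-algebra.
\item If $G$ coarsely embeds into Hilbert space, then $C^*_r(G)$ has a liftable embedding into $\Ot^\U$. So does every separable C$^*$-subalgebra of the uniform Roe algebra of $G$.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary \ref{noghost}, it suffices to verify the hypothesis of Proposition \ref{decay}.

(1) We may assume that the coefficient algebra is unital, since unitizing it enlarges both crossed products. The Haagerup property provides normalized positive definite functions $h\in c_0(G)$ converging pointwise to $1$. These define u.c.p.\ multipliers on both crossed products.

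(2) The uniform Roe algebra is $\ell^\infty(G)\rtimes_rG\subseteq\B(\ell^2G)$, and it contains $C^*_r(G)$. Let $\iota$ be a coarse embedding into Hilbert space for a proper right-invariant metric on $G$. For $t>0$, the kernel $k_t(x,y):=\exp(-t\|\iota(x)-\iota(y)\|^2)$ is positive definite. Its Schur multiplier is u.c.p.\ and has the required form, with $h_t(g)(x)=k_t(x,g^{-1}x)$. The lower bound in the definition of a coarse embedding gives $\|h_t(g)\|\to0$ as $g\to\infty$. The upper bound gives $\|h_t(g)-1\|\to0$ as $t\to0$ for each fixed $g$.
\end{proof}

\begin{nrmk}
Part (1) applies to Thompson's groups $F$, $T$, and $V$ \cite{Far}. Both parts apply to Osajda's non-exact groups with the Haagerup property \cite{Osa}, whose reduced C$^*$-algebras thus embed into $\Ot^\U$ but not into $\Ot$. One cannot replace $C^*_r(G)$ by $C^*(G)$ in part (2): the group in \cite{OAI} is linear, so it coarsely embeds into Hilbert space by \cite{GHW}.
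\end{nrmk}

We do not know how far the hypothesis of part (2) can be weakened, nor whether our two main theorems describe different classes.

\begin{question}
Does $C^*_r(G)$ embed into $\Ot^\U$ for every countable group $G$?
\end{question}

\begin{question}
Is there a separable C$^*$-algebra that embeds into $\Ot^\U$ but has no liftable embedding?
\end{question}

\appendix

\section{Ample representations}\label{appample}

We call a unital representation of a unital C$^*$-algebra $N$ on $H$ \emph{ample} if $\dim H$ is at least the cardinality of $N$ and the representation contains a copy of every unital representation of $N$ of dimension at most $\dim H$. An ample representation is faithful. Its $n$-fold matrix amplification contains the minimal Stinespring dilation of every completely positive map $M_n(N)\to\B(H)$, since such a dilation has dimension at most $\dim H$.

\begin{lemma}\label{ample}
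Let $(N_i)$ be a set-indexed family of C$^*$-algebras, each containing $D$ unitally. Then there are ample representations of the $N_i$ on a common Hilbert space that all agree on $D$. Moreover, the restriction of an ample representation to a unital subalgebra is ample.
\end{lemma}

\begin{proof}
We start with the second assertion. A unital representation of the subalgebra of dimension at most $\dim H$ is a direct sum of at most $\dim H$ cyclic ones. Extending the corresponding states shows that it is contained in the restriction of a unital representation of the larger algebra of dimension at most $\dim H$.

For the first assertion, let $\aleph$ be a cardinal that exceeds the cardinality of every $N_i$ and of every state space of an $N_i$. The direct sum of $\aleph$ copies of the universal representation of $N_i$ is ample and has dimension $\aleph$. The restrictions of these representations to $D$ are ample and have the same dimension, so each contains a copy of every other. By the Schr\"oder--Bernstein theorem for representations, they are unitarily equivalent.
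\end{proof}

\section{Positivity in tensor products}\label{apppos}

We need the following theorem of Kirchberg \cite{K}; see also \cite{Pis}.

\begin{fact}[Kirchberg]\label{nor}
For every von Neumann algebra $\M$, we have $C^*(\f_\infty)\otimes_{\max}\M=C^*(\f_\infty)\otimes_{\operatorname{nor}}\M$. That is, the maximal norm is computed by those commuting pairs of representations $(\pi,\rho)$ in which $\rho$ is normal on $\M$.
\end{fact}

\begin{lemma}\label{positivity}
Assume that we are in one of the two cases of Section \ref{secmain}. Let $D$ act unitally on $H$, let $\M:=\ell^\infty(\Lambda,D')$, and let $z\in B\odot\M$ be self-adjoint. If $\psi\cdot z(\lambda)\geq0$ for all $\lambda\in\Lambda$, all $k$, and all u.c.p.\ maps $\psi:B\to M_k(D)$, then $z\geq0$ in $B\otimes_\gamma\M$.
\end{lemma}

\begin{proof}
In the case (min), represent $B$ faithfully and unitally on $K$. Then $B\otimes\M$ acts faithfully on $\bigoplus_\lambda K\otimes H$. It suffices to apply the hypothesis to the compressions of $B$ to the finite-dimensional subspaces of $K$.

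In the case (max), Fact \ref{nor} reduces us to showing that $(\pi\times\rho)(z)\geq0$ for commuting unital representations with $\rho$ normal. Such a pair decomposes as a direct sum over $\Lambda$, so we may assume that $\M=D'$. Then $\rho$ is a subrepresentation of an amplification $m\mapsto1\otimes m$ on some $\ell^2(J)\otimes H$. Extending $\pi$ by the trivial character $\chi$ on the complement, we may assume that $\rho$ is this amplification. Now $\pi$ takes values in $\B(\ell^2(J))\mathbin{\bar\otimes}D''$.

Write the image of each free generator as $e^{ih}$ with $h$ self-adjoint. By Kaplansky's density theorem, $h$ is a strong limit of a bounded net of finitely supported self-adjoint matrices over $D$. Hence $\pi$ is a point-strong limit of representations $\pi'$, each of which is the direct sum of a unital $*$-homomorphism $\psi:B\to M_k(D)$ and copies of $\chi(\cdot)1_D$. The operator $(\pi'\times\rho)(z)$ is the direct sum of $\psi\cdot z$ and copies of $(\chi(\cdot)1_D)\cdot z$, so it is positive. The same then holds for the limit $(\pi\times\rho)(z)$.
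\end{proof}

\end{document}
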